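\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcV}{\mathcal V}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bX}{\mathbf X}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Regression for Unregistered Functional Data\\ over Complex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

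\begin{abstract}
Minimax theory for function-on-scalar regression assumes that the position of every measurement on a common template is known. In imaging these positions come from a registration step that uses the same noisy measurements. We determine the minimax rate when this step is part of the problem, for $n$ subjects, $m$ measurements per subject, and $r$-smooth coefficients on a closed analytic manifold of dimension $d$. The rate is the same for every nondegenerate analytic registration rule, rigid or not, and our bounds match up to constants for all $n$ and $m$. Registration is free of cost exactly when $n\lesssim m^{r+(d/2-1)_+}$. Beyond that point further subjects help only logarithmically, and the risk never falls below order $m^{-2r}$. On curves and surfaces, the familiar nonparametric rate $(nm)^{-2r/(2r+d)}$ therefore has no regime of its own. The optimal estimator corrects the registration bias to an order that grows with $m$.
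\end{abstract}

\noindent\textbf{Keywords:} Functional Data Analysis, Registration, Phase Variation, Functional Regression, Minimax Rate

\section{Introduction}
Functional data are now routinely collected on curved domains such as the cortex, an arterial wall or a face. Before subjects can be compared they must be \emph{registered}: each subject's coordinates are mapped to those of a common template, by a map computed from that subject's own measurements \citep{kneip,marron}. Regression is then run as if the template coordinates had been observed.

When the coordinates really are observed, the optimal rates are well understood. \citet{caiyuan} found the transition between sparse and dense sampling for the mean of random curves; see also \citet{zhangwang}. \citet{rsk} treated function-on-scalar regression on a $d$-dimensional manifold and obtained the rate $n^{-1}+(nm)^{-2r/(2r+d)}$. Recent work covers multivariate domains, privacy constraints and misspecified kernels \citep{kassi,ccv,gupta}, still with known coordinates. Much less is known when the coordinates must be estimated. For randomly shifted copies of one curve, \citet{bigotgadat} found minimax rates when the law of the shifts is known, and \citet{bontemps} studied Bayesian recovery when it is not. The closest result is due to \citet{bigotgendre}. They showed that a Fr\'echet mean of shifted curves attains the rate for known shifts if $n$ is at most a small power of $m$. Template estimates are known to be biased at a fixed noise level \citep{miolane}, and rates for general warps have been obtained under low rank assumptions \citep{chakraborty}. Work on multi-reference alignment gives sharp results for signals of fixed dimension or with nonvanishing Fourier coefficients \citep{bandeira,dou}. To our knowledge, the minimax rate as a function of $(n,m)$ has not been determined even for shifted curves in a Sobolev class. We address the general regression problem by (1) proving a lower bound that holds for every nondegenerate analytic registration rule, (2) constructing an estimator that attains it, and (3) locating the resulting phase transitions.

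Subject $i$ has a \emph{raw} function $W_i$ on a manifold $\mcU$, measured with error at points $v_{ij}$. A registration rule assigns to $W_i$ a diffeomorphism $\eta_{W_i}$ from raw to template coordinates. The model is
\begin{equation}\label{e:model}
Y_{ij}=W_i(v_{ij})+\delta_{ij}=\sum_{p=1}^PX_{ip}\beta_p(u_{ij})+\varepsilon_i(u_{ij})+\delta_{ij},\qquad u_{ij}=\eta_{W_i}(v_{ij}),
\end{equation}
for $i\le n$ and $j\le m$. This is the model of \citet{rsk}, except that we see $v_{ij}$ and not $u_{ij}$. The target $\bbeta=(\beta_1,\dots,\beta_P)$ is the regression function of the perfectly registered data. It is what the analyst would be estimating if the raw functions were seen completely and without noise. We show that the minimax squared $L^2$ risk is of order
\begin{equation}\label{e:rate}
\mcR=\frac1n+(nm)^{-\frac{2r}{2r+d}}+(m\Lambda)^{-r}+m^{-2r},\qquad
\Lambda=\log\Big(e+\frac n{n_*}\Big),\quad n_*=m^{r+(d/2-1)_+}.
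\end{equation}
The last two terms are the price of registration. They do not depend on the dimension of the family of warps, which may be one or infinite.

The mechanism is as follows. A subject can be aligned only to within about $m^{-1/2}$, so the pooled data show $\bbeta$ through a nearly Gaussian blur of that width. As in errors-in-variables regression \citep{fantruong}, undoing the blur at frequency $k$ costs an exponential factor, here $e^{k^2/m}$. The resulting resolution $\max\{m^{-1},(m\log n)^{-1/2}\}$ is familiar from the estimation of binomial mixing distributions \citep{tian,vinayak}. Our proofs use the pairing of polynomial approximation with moment matching that goes back to \citet{lns} and \citet{cailow}. The estimator is a higher order bias correction for a smooth functional \citep{koltchinskii}, built from U-statistics around a pilot as in \citet{chang}.

Section \ref{s:back} gives the assumptions and Section \ref{s:est} defines the estimator. Section \ref{s:theo} states the lower and upper bounds and interprets the rate. Section \ref{s:ill} checks the assumptions for three standard registration methods. The main proofs are in the appendices.

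\section{Background and Modeling Assumptions}\label{s:back}
\subsection{Sobolev Spaces and Registration Rules}
Let $\mcU\subset\mathbb R^D$ be a compact, connected, real-analytic manifold of dimension $d$ without boundary. It carries the induced metric and the normalized volume $\mu$. Unsubscripted norms and inner products of functions are those of $L^2(\mu)$. Let $(\lambda_l,e_l)$ be the eigenpairs of the Laplace--Beltrami operator, with $\lambda_l\ge0$. For real $a$, the Sobolev space $H^a$ has norm $\|f\|_{H^a}^2=\sum_l(1+\lambda_l)^a\langle f,e_l\rangle^2$. Write $\Pi_k$ for the projection onto $\mcV_k=\operatorname{span}\{e_l:\lambda_l\le k^2\}$, so that $\|f-\Pi_kf\|\le k^{-r}\|f\|_{H^r}$.

Fix $r\geq1$ with $r>d/2$, and an integer $q\ge r+2$. Put $\bbH=H^{-q}$. The point evaluations $\mathrm{ev}_v$, $v\in\mcU$, form a bounded subset of $\bbH$. Registration methods typically depend on a function through its integrals against smooth test functions, which makes $\bbH$ their natural domain.

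A \emph{registration rule} consists of a set $\mcW\subset\bbH$, a radius $\rho>0$, and a diffeomorphism $\eta_F$ of $\mcU$ for each $F\in\bbH$ with $\dist(F,\mcW)<\rho$. Let $\gamma_F=\eta_F^{-1}$, and let $J_F$ be the Jacobian of $\eta_F$, so that $\int(f\circ\eta_F)J_F\,d\mu=\int f\,d\mu$. We call the rule \emph{analytic} if $\inf_{F,v}J_F(v)>0$ and $F\mapsto(\eta_F,J_F)$ extends to a bounded holomorphic map from the complex $\rho$-neighborhood of $\mcW$ into $C^{q+1}(\mcU;\mathbb C^{D+1})$. The registered version of a function $W\in\mcW$ is $W^\reg=W\circ\gamma_W$.

\subsection{Modeling Assumptions}
The rule is chosen by the analyst and is therefore known. We impose no smoothness on the raw functions and no distributional form on the warps. The measurement errors need only two moments.

\begin{assumption}\label{a:main}
The data are $\{Y_{ij},v_{ij},\bX_i\}$, with $Y_{ij}=W_i(v_{ij})+\delta_{ij}$, and the following hold.
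\begin{enumerate}
\item The registration rule is analytic.
\item Subjects are independent. Each $W_i$ is a jointly measurable random function with $W_i\in\mcW$ and $\|W_i\|\le M$ almost surely.
\item $\E W_i^\reg=\bX_i^\top\bbeta$, and $\|\beta_p\|_{H^r}\le M_0$ for every $p$. We put $\varepsilon_i=W_i^\reg-\bX_i^\top\bbeta$.
\item Given $W_i$, the pairs $(v_{ij},\delta_{ij})$, $j\le m$, are independent. The $v_{ij}$ have a known density $w$ that is bounded away from $0$ and $\infty$. Moreover, $\E[\delta_{ij}\mid W_i,v_{ij}]=0$ and $\E[\delta_{ij}^2\mid W_i,v_{ij}]\le M^2$.
\item The covariates are deterministic, with $X_{i1}=1$ and $|X_{ip}|\le\zeta$. The eigenvalues of $\Sigma_X=n^{-1}\sum_i\bX_i\bX_i^\top$ are at least $\nu^{-1}$.
\item The rule is nondegenerate. That is, there is a smooth template $T$ in the interior of $\mcW$, with $\|T\|<M$ and $\|T\|_{H^r}<M_0$, such that $\eta_T$ is the identity and the derivative of $F\mapsto\eta_F$ at $T$ is not zero.
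\end{enumerate}
\end{assumption}
Item 6 is needed only for the lower bound. It says that the rule does respond to the data. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the fixed quantities above but never on $n$ or $m$.

\section{Estimation Methodology}\label{s:est}
We first build a nearly unbiased estimate of $\Pi_kW^\reg$ for one subject, and drop the index $i$. Take disjoint sets $I_1,I_2,I_3\subset\{1,\dots,m\}$ of size $m'=\lfloor m/3\rfloor$. Define
\[
Z_j=\frac{Y_j}{w(v_j)}\,\mathrm{ev}_{v_j}\in\bbH,\qquad
\Psi(F)=\frac1{m'}\sum_{j\in I_3}\frac{Y_j}{w(v_j)}J_F(v_j)\sum_{\lambda_l\le k^2}e_l(\eta_F(v_j))\,e_l .
\]
Then $\E[Z_j\mid W]=W$, and a change of variables gives $\E[\Psi(W)\mid W]=\Pi_kW^\reg$. Substituting an estimate of $W$ into $\Psi$ would introduce bias. We therefore estimate the Taylor expansion of $\Psi$ term by term. The constants $\rho_0$, $b$ and $c_0$ below are fixed in Appendix \ref{s:appU}.

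The center of the expansion is a median-of-means pilot \citep{hsu}. Split $I_1$ into $\lfloor m'/b\rfloor$ blocks of size $b$ and average the $Z_j$ within each block. Let $\hat F$ be the first block mean that lies within $\rho_0/24$ of more than half of the block means. Call the pilot \emph{valid} if it exists, $\dist(\hat F,\mcW)\le\rho_0/16$ and $\|\hat F\|_\bbH\le M+\rho_0$. With $N=\lfloor c_0m\rfloor$, set
\begin{equation}\label{e:ustat}
\widetilde W=\sum_{l=0}^N\binom{m'}{l}^{-1}\sum_{A\subset I_2,\ |A|=l}\frac{D^l\Psi(\hat F)}{l!}\big[Z_j-\hat F:j\in A\big]
\end{equation}
if the pilot is valid, and $\widetilde W=0$ otherwise. The term $l=0$ is the usual ``register, then smooth'' estimate. Finally, we regress by least squares:
\begin{equation}\label{e:est}
\hat\bbeta=\Sigma_X^{-1}\frac1n\sum_{i=1}^n\bX_i\widetilde W_i .
\end{equation}

\section{Theoretical Results}\label{s:theo}
Fix the rule, the density $w$ and the covariates. Let $\mcM$ be the set of all laws satisfying Assumption \ref{a:main}, and let $R_n=\sum_p\|\hat\beta_p-\beta_p\|^2$. Recall $\mcR$, $\Lambda$ and $n_*$ from \eqref{e:rate}.

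\subsection{Lower Bound}
\begin{thm}\label{t:lower}
For all $n$ and $m$, every estimator satisfies $\sup_\mcM\E R_n\ge c\,\mcR$. In addition:
\begin{enumerate}
\item[(a)] If $\Lambda\le m$, the bound holds already when the $\delta_{ij}$ are iid $N(0,\sigma^2)$ and independent of everything else, for any fixed $\sigma\in(0,M]$.
\item[(b)] For every $m$ there are two laws in $\mcM$ whose coefficient functions are at least $cm^{-r}$ apart in $L^2$, and under which the data have the same distribution for every $n$.
\end{enumerate}
\end{thm}
The proof is in Appendix \ref{s:appL}. It uses a family of laws under which a small misalignment is correlated with a rapidly oscillating part of the raw function. The correlation moves the registered mean. It is almost invisible in the data, because the likelihood is a very smooth function of the misalignment.

The obstruction is not special to the intercept or to rough functions. The end of the proof shows that each single coefficient $\beta_p$ obeys the lower bound $n^{-1}+\{m\log(e+n/m^r)\}^{-r}+m^{-2r}$. It also shows that, for $m\ge\log n$, the risk is at least $c\,m^{-r}\log^{-r-2}(e+n)$ even if the errors are Gaussian and $\|W_i\|_{H^r}\le M_0$ for all $i$.

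\subsection{Upper Bound}
We begin with a bound for a general cutoff.
\begin{thm}\label{t:upper}
There are constants $m_0$, $c_1$ and $C$ such that, for $m\ge m_0$ and $1\le k\le c_1m$, the estimator \eqref{e:est} satisfies
\[
\sup_\mcM\E R_n\le C\Big\{k^{-2r}+\frac{e^{Ck^2/m}}{n}\Big(1+\frac{k^d}{m}\Big)\Big\}.
\]
\end{thm}
Without the exponential factor and the restriction $k\le c_1m$, this is the tradeoff for registered data. Balancing the terms gives the optimal rate.

\begin{thm}\label{t:upper2}
Let $k=\min\{n^{1/(2r)},\,(nm)^{1/(2r+d)},\,c_2\sqrt{m\Lambda},\,c_1m\}$, where $c_2$ is a small constant. Use $\hat\bbeta=0$ if $m$ is below a fixed threshold. Then $\sup_\mcM\E R_n\le C\mcR$. Hence, for all $n$ and $m$,
\[
\inf_{\hat\bbeta}\sup_\mcM\E R_n\asymp\frac1n+(nm)^{-\frac{2r}{2r+d}}+(m\Lambda)^{-r}+m^{-2r}.
\]
\end{thm}
Both theorems are proved in Appendix \ref{s:appU}.

\subsection{Interpreting the rate}
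As $n$ grows with $m$ held fixed, the risk passes through the following regimes.
\begin{center}
\begin{tabular}{ll}
\hline
Number of subjects & Minimax risk\\ \hline
$n\le m^{2r/\max(d,2)}$ & $n^{-1}$\\
$m^{2r/d}\le n\le n_*$ \ (only for $d\ge3$) & $(nm)^{-2r/(2r+d)}$\\
$n_*\le n\le n_*e^m$ & $\{m\log(e+n/n_*)\}^{-r}$\\
$n\ge n_*e^m$ & $m^{-2r}$\\ \hline
\end{tabular}
\end{center}
With registered data, sparse sampling can always be offset by recruiting more subjects. That is no longer so. For bounded $m$ no estimator is uniformly consistent, and on curves and surfaces the second regime is absent. The next theorem gives the exact thresholds. It also shows when inference designed for complete, perfectly registered functions remains valid.

\begin{thm}\label{t:interp}
Let $n\to\infty$ with $m=m_n$.
\begin{enumerate}
\item[(a)] The minimax risk has the order $n^{-1}+(nm)^{-2r/(2r+d)}$ of the registered problem if and only if $n\lesssim n_*$.
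\item[(b)] It has order $n^{-1}$ if and only if $m\gtrsim n^{\max(d,2)/(2r)}$.
\item[(c)] Suppose that $m/n^{\max(d,2)/(2r)}\to\infty$ and that the $\varepsilon_i$ share a fixed law. Choose $k$ with $k/n^{1/(2r)}\to\infty$ and $k^{\max(d,2)}/m\to0$. Let $\hat\bbeta^{\mathrm{or}}=\Sigma_X^{-1}n^{-1}\sum_i\bX_iW_i^\reg$. Then $n\E\|\hat\bbeta-\hat\bbeta^{\mathrm{or}}\|^2\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\mcR_0=n^{-1}+(nm)^{-2r/(2r+d)}$. At $n=n_*$ we have $\mcR_0\asymp m^{-r}$. So $n\lesssim n_*$ implies $\mcR_0\gtrsim m^{-r}$, and $m^{-r}$ dominates the last two terms of $\mcR$. If $x=n/n_*\ge1$, then $\mcR_0\lesssim m^{-r}x^{-2r/(2r+d)}$, while $\mcR\ge m^{-r}\log^{-r}(e+x)$. The ratio $\mcR/\mcR_0$ is thus unbounded whenever $x$ is. This proves (a). Part (b) follows from (a), because $\mcR_0\asymp n^{-1}$ exactly when $n\lesssim m^{2r/d}$.

For (c), Lemma \ref{l:subject} bounds the squared mean of $\hat\bbeta-\hat\bbeta^{\mathrm{or}}$ by $C(k^{-2r}+e^{-cm})=o(n^{-1})$. By independence, its variance is at most $Cn^{-1}\max_i\E\|\widetilde W_i-W_i^\reg\|^2$. This maximum tends to zero by the last statement of that lemma, together with $\E\|\varepsilon_1-\Pi_k\varepsilon_1\|^2\to0$ and $\|\beta_p-\Pi_k\beta_p\|\to0$.
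\end{proof}

For curves the parametric threshold moves from $m\asymp n^{1/(2r)}$ to $m\asymp n^{1/r}$. For $d\ge2$ it stays where it was, and the cost of registration appears only below it.

\section{Illustrations}\label{s:ill}
We check items 1 and 6 of Assumption \ref{a:main} for three common methods. The bounds $M$ and $M_0$ are taken larger than the corresponding norms of the template.

\subsection{Alignment by moments}
On the circle, let $a_l(F)=\langle F,e^{-il\cdot}\rangle$, and let $\eta_F$ be the rotation that makes the first coefficient of the registered function real and positive. This is a periodic analogue of the method of \citet{james}. The rotation matrix has entries $\operatorname{Re}a_1/|a_1|$ and $\pm\operatorname{Im}a_1/|a_1|$. The rule is therefore analytic on $\mcW=\{1/4\le|a_1|\le1\}$, and it is nondegenerate at $T=\cos$.

The $l$th registered coefficient is $a_l\bar a_1^{\,l}/|a_1|^l$. Even if $|a_1|$ were known, this would be a product of $l+1$ linear functionals of $W$, which explains why frequencies above $m$ are out of reach. The example also shows why bias correction is needed. Take $W_i=T$ and Gaussian errors. Estimate the rotation from half of the points, and estimate the registered coefficients from the other half. If $\hat\phi$ is the estimated angle, the expected cosine coefficient is $\E\cos\hat\phi$. By the central limit theorem and Fatou's lemma, this is at most $1-c/m$ for large $m$. The two-stage procedure thus has risk at least $cm^{-2}$ for every $n$. When $r>2$ and $n\ge n_*$, this is polynomially worse than $\mcR$.

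\subsection{Rigid alignment to a template}
Let $G$ be a compact Lie group of isometries of $\mcU$ with $\dim G\ge1$, such as the rotations of a sphere. Let $T$ be an analytic function fixed by no element of $G$ other than the identity. Least squares alignment takes $\eta_F=\arg\max_{g\in G}\langle F,T\circ g\rangle$. At $F=T$ the maximizer is unique, and the Hessian in a direction $A$ of the Lie algebra is $-\|AT\|^2<0$. The map $g\mapsto T\circ g$ is analytic into $H^q$, so a small change of $F$ in $\bbH$ changes the criterion little in $C^2(G)$. By the analytic implicit function theorem and equivariance, the rule is analytic on a neighborhood $\mcW$ of the whole orbit of $T$. The raw poses may thus be arbitrary. The rule is nondegenerate because $\eta_{T\circ g}=g$.

\subsection{Penalized diffeomorphic registration}
Let $\mathcal A$ be a Hilbert space of vector fields on $\mcU$, continuously embedded in the bounded holomorphic fields on a fixed complex neighborhood. Write $\exp A$ for the time-one flow of $A$. For an analytic template $T$ and a fixed penalty $\kappa>0$, let $\eta_F=\exp A_F$, where $A_F$ is the minimizer near $0$ of
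\[
\|T\circ\exp A\|^2-2\langle F,T\circ\exp A\rangle+\kappa\|A\|_{\mathcal A}^2 .
\]
At $F=T$ the minimizer is $0$ and the Hessian is at least $2\kappa I$. The analytic implicit function theorem then gives an analytic rule on a neighborhood $\mcW$ of $T$. Differentiating the first order condition shows that the rule is nondegenerate whenever $AT\not\equiv0$ for some $A\in\mathcal A$. Here $\mcU$ needs no symmetry, and the warps may range over an infinite dimensional family.

\section{Conclusions}
We have found the minimax rate of function-on-scalar regression when the functions must be registered from the data. If $n\lesssim n_*$, registration does not change the rate. Otherwise the accuracy is set, up to a logarithm, by the number of points per subject. A study in that range should sample its subjects more densely before it recruits more of them.

The theory has limits. The rule is fixed and analytic, which excludes penalties that vanish as $m$ grows. The domain has no boundary, and both the sampling density and $r$ are known. The floor $m^{-2r}$ uses errors whose law depends on the signal, so we do not claim the exact rate for Gaussian errors when $m$ is smaller than $\log n$. Finally, \eqref{e:ustat} was designed for its statistical properties, and an efficient implementation remains to be developed.

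\appendix
\section{Proof of lower bound}\label{s:appL}
Until Step 6 the subjects are iid, $\beta_p=0$ for $p\ge2$, and we write $\beta$ for $\beta_1$. We use the following form of Assouad's lemma \citep[Theorem 2.12]{tsybakov}.

\begin{lemma}\label{l:assouad}
Let laws $P_\omega$ and functions $f_\omega$ be indexed by $\omega\in\{\pm1\}^\mcQ$. Suppose that $\|f_\omega-f_{\omega'}\|^2\ge\Delta\,\#\{Q:\omega_Q\ne\omega'_Q\}$ for all $\omega,\omega'$. Suppose also that $KL(P_\omega\|P_{\omega'})\le C_0$ whenever $\omega$ and $\omega'$ differ in one coordinate. Then every estimator satisfies $\max_\omega\E_\omega\|\hat f-f_\omega\|^2\ge\Delta|\mcQ|e^{-C_0}/16$.
\end{lemma}

\subsection*{Step 1: The family of laws}
Smooth functions are dense in $\bbH$. By nondegeneracy there is therefore a smooth $S$ such that $\gamma_t:=\gamma_{T+tS}$ has velocity field $A=\partial_t\gamma_t|_{t=0}\not\equiv0$. Fix smooth local coordinates $x=(x_1,\dots,x_d)$ with $Ax_1=1$ at the origin. Let $\alpha\in(0,1)$ be a small constant. Choose $\ell_0\le\alpha$ so that $|Ax_1-1|\le\alpha$ on $[-2\ell_0,2\ell_0]^d$. The family depends on an even integer $K$ and on real numbers $k$ and $\ell$ satisfying
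\begin{equation}\label{e:constraints}
1/\alpha\le K\le\alpha k,\qquad 1/(\alpha k)\le\ell\le\ell_0,\qquad k\ge k_0 .
\end{equation}
The large constant $k_0$ is fixed last. In Steps 1--3, constants written $C$ do not depend on $\alpha$ or $k_0$.

Let $\mcQ$ consist of $\lfloor\ell_0/\ell\rfloor^d$ disjoint cubes of side $\ell$ in $[0,\ell_0]^d$, which we call cells. Fix a nonzero smooth function compactly supported in $(0,1)^d$, and let $b_Q$ be its copy rescaled to the cell $Q$. Put
\[
h_Q=(-k^{-2}\partial_{x_1}^2)^q\{b_Q\cos(kx_1)\}.
\]
For a vector $z=(z_Q)$ write $h_z=\sum z_Qh_Q$, $b_z=\sum z_Qb_Q$ and $|z|^2=\ell^d\sum z_Q^2$. Since $k\ell\ge1/\alpha$, Leibniz's rule gives
\begin{equation}\label{e:packet}
\|h_z-b_z\cos(kx_1)\|\le C\alpha|z|,\qquad\|\nabla b_z\|\le C\alpha k|z|,\qquad\|b_z\cos(kx_1)\|\ge|z|/C .
\end{equation}
For the last bound, write $2\cos^2(kx_1)=1+\cos(2kx_1)$, integrate the oscillating term by parts, and take $\alpha$ small. If $\max_Q|z_Q|\le1$, then also
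\begin{equation}\label{e:packet2}
\|h_z\|\le C\ell_0^{d/2},\qquad\|h_z\|_{C^j}\le Ck^j\quad(0\le j\le q),\qquad\|h_z\|_\bbH\le Ck^{-q}.
\end{equation}
The bound in $\bbH$ follows by moving $q$ derivatives onto the test function.

Next take a modulated Fej\'er kernel,
\[
s(\theta)=\cos(K\theta)\Big\{\frac{\sin(K\theta/4)}{(K/2)\sin(\theta/2)}\Big\}^2 .
\]
This is an even trigonometric polynomial. Its Fourier coefficients $\hat s_j$ are nonnegative, sum to one, and vanish unless $K/2<|j|<3K/2$. Moreover, $|s(y/K)|\le C/(1+y^2)$ for $|y|\le\pi K$.

Let $a=c_aKk^{-r}$ for a small constant $c_a$. Since $r\ge1$, \eqref{e:constraints} gives $a\le1/2$. For $\omega\in\{\pm1\}^\mcQ$, generate a raw function as follows. Draw $\theta$ uniformly from $[-\pi,\pi]$. Given $\theta$, draw independent signs $\xi_Q$ with $\E[\xi_Q\mid\theta]=a\omega_Qs(\theta)$. Then set
\begin{equation}\label{e:W}
W=T+tS+h_\xi,\qquad t=(K/k)\sin\theta .
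\end{equation}
We have $|t|\le\alpha$. By \eqref{e:packet2}, $W\in\mcW$ and $\|W\|\le M$ when $\alpha$ is small and $k_0$ is large.

\subsection*{Step 2: The regression functions}
Let $\beta_\omega=\E W^\reg$. Define $\mcT h=\E[s(\theta)\,h\circ\gamma_t]$ and
\[
f_\omega=\E[W\circ\gamma_t]=\E[(T+tS)\circ\gamma_t]+a\mcT h_\omega .
\]
By Cauchy's estimate, $F\mapsto\eta_F$ is Lipschitz into $C^{q+1}$ near $T$. Hence $F\mapsto\gamma_F$ is Lipschitz into $C^q$, and \eqref{e:packet2} gives $\|\gamma_W-\gamma_t\|_{C^q}\le Ck^{-q}$. The chain rule then yields $\|W\circ\gamma_W-W\circ\gamma_t\|_{C^j}\le Ck^{j+1-q}$ for $j\le q-1$. Interpolating between Sobolev norms and using $q\ge r+2$, we obtain
\begin{equation}\label{e:close}
\|\beta_\omega-f_\omega\|\le Ck^{-r-1},\qquad\|\beta_\omega-f_\omega\|_{H^r}\le Ck^{-1}.
\end{equation}
The first term of $f_\omega$ is within $C\alpha$ of $T$ in $H^r$. Since $\E|s(\theta)|\le C/K$, the second has $H^r$ norm at most $Cak^r/K=Cc_a$. Thus $\|\beta_\omega\|_{H^r}\le M_0$ for small $\alpha$ and $c_a$ and large $k_0$.

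\subsection*{Step 3: Separation}
We claim that, for sufficiently small $\alpha$ and all $z$,
\begin{equation}\label{e:sep}
\|\mcT h_z\|\ge|z|/(CK).
\end{equation}
Substituting $\theta=y/K$ gives
\[
2\pi K\,\mcT h_z=\int_{-\pi K}^{\pi K}s(y/K)\,h_z\circ\gamma_t\,dy,\qquad kt=K\sin(y/K).
\]
Let $y_0\ge1$. The range $|y|>y_0$ contributes at most $C|z|/y_0$ in norm. For $|y|\le y_0$ we have $|t|\le y_0/k$. On the support of $b_z\circ\gamma_t$, Taylor's formula then gives
\[
|kx_1\circ\gamma_t-kx_1-y|\le|kt-y|+|kt|\,|Ax_1-1|+Ckt^2\le Cy_0^3\alpha .
\]
Also $\|b_z\circ\gamma_t-b_z\|\le C|t|\,\|\nabla b_z\|\le Cy_0\alpha|z|$. Together with \eqref{e:packet}, these bounds show that
\[
\|h_z\circ\gamma_t-b_z\cos(kx_1+y)\|\le Cy_0^3\alpha|z| .
\]
Because $s$ is even,
\[
\int_{-y_0}^{y_0}s(y/K)\cos(kx_1+y)\,dy=\cos(kx_1)\int_{-y_0}^{y_0}s(y/K)\cos y\,dy .
\]
The last integrand is at least $\cos^2y\,\{\sin(y/4)/(y/4)\}^2$, so the last integral is at least one. Therefore
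\[
2\pi K\|\mcT h_z\|\ge(C^{-1}-C/y_0-Cy_0^3\alpha)|z| .
\]
Choosing $y_0$ large and then $\alpha$ small proves \eqref{e:sep}.

From now on $\alpha$, $\ell_0$ and $c_a$ are fixed. By \eqref{e:sep}, the $f_\omega$ satisfy the separation condition of Lemma \ref{l:assouad} with $\Delta\asymp k^{-2r}\ell^d$, and $|\mcQ|\asymp\ell^{-d}$. In view of \eqref{e:close}, we reach the following conclusion. \emph{If the divergence between neighboring laws is bounded by a constant not depending on $k_0$, and $k_0$ is large enough, then the minimax risk is at least $ck^{-2r}$.}

\subsection*{Step 4: Divergence}
Let $\omega$ and $\omega'$ differ only at $Q$, and consider one subject. Call a cell \emph{visited} if it contains some $v_j$. The data are a function of the $v_j$, the variables $U_j=tS(v_j)+\delta_j$, and the signs of the visited cells. It suffices to bound the divergence for this enlarged data set. Condition on the $v_j$. If $Q$ is not visited, the two laws agree.

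Suppose $Q$ is visited. Let $\mcD$ consist of the $U_j$ and the signs of the other visited cells. The joint law of $(\theta,\mcD)$ does not involve $\omega_Q$. Given $\mcD$, the sign $\xi_Q$ has mean $a\omega_Q\phi(\mcD)$, where $\phi(\mcD)=\E[s(\theta)\mid\mcD]$. The divergence between signs with means $\pm x$ is at most $3x^2$ when $|x|\le1/2$. Hence, for $n$ subjects,
\begin{equation}\label{e:KL}
KL\le Cna^2\min(1,m\ell^d)\,\chi,\qquad\chi=\sup_{v_1,\dots,v_m}\E\phi(\mcD)^2\le1 .
\end{equation}
Let $p_\theta$ be the conditional density of $\mcD$ given $\theta$, and let $g(\theta)=\int\phi\,p_\theta$. Then
\begin{equation}\label{e:fourier}
\E\phi(\mcD)^2=\E[s(\theta)g(\theta)]=\sum_j\hat s_j\hat g_{-j}\le\max_{|j|>K/2}|\hat g_j| .
\end{equation}

Now let the errors be $N(0,\sigma^2)$. Then $p_\theta$ extends to an entire periodic function of $\theta$. We bound $\int|p_\theta|$ on the strip $|\operatorname{Im}\theta|\le\tau\le1$, one factor at a time. A normal density with complex mean $x$ has $L^1$ norm $\exp\{(\operatorname{Im}x)^2/(2\sigma^2)\}$, and $|\operatorname{Im}t|\le2\tau K/k$. A sign with complex mean $x$ has total mass $(|1+x|+|1-x|)/2\le e^{|x|^2/2}$, and $|s(\theta)|\le e^{3K/2}$ on the strip. Since $|\phi|\le1$, it follows that
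\[
|g(\theta)|\le\exp\{C_1m(K/k)^2\tau^2+m_1a^2e^{3K}\},\qquad m_1=\min(m,|\mcQ|-1).
\]
Shifting the contour bounds $|\hat g_j|$ by this quantity times $e^{-|j|\tau}$. Fix $\tau=\min\{1,1/(4C_1)\}$. By \eqref{e:fourier},
\begin{equation}\label{e:chi}
\chi\le\exp\{-\tau K/4+m_1a^2e^{3K}\}\qquad\text{whenever }k^2\ge mK .
\end{equation}

\subsection*{Step 5: The four terms}
We use either \emph{one cell}, meaning $\ell=\ell_0$ and $m_1=0$, or \emph{many cells}, meaning $\ell=1/(\alpha k)$. The errors are Gaussian except for the last term.

\emph{The first two terms.} Let $K$ be the least even integer with $K\ge1/\alpha$, take $k_0\geq K/\alpha$, and use $\chi\le1$. With one cell and $k=\max(k_0,n^{1/(2r)})$, the divergence \eqref{e:KL} is bounded. With many cells and $k=\max\{k_0,(nm)^{1/(2r+d)}\}$, it is bounded as well. This gives the terms $n^{-1}$ and $(nm)^{-2r/(2r+d)}$.

\emph{The third term.} Suppose $\Lambda\le m$. Let $K$ be the least even integer with $K\ge\max(1/\alpha,C_2\Lambda)$, and let $k=\max(\sqrt{mK},K/\alpha,k_0)$. Then $k\asymp\sqrt{m\Lambda}$ and $a^2\le K^2m^{-r}$. There are three cases.

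(i) Let $d\le2$, so that $n/m^r\le e^\Lambda$. With one cell and $C_2=8/\tau$, \eqref{e:KL} and \eqref{e:chi} give $KL\le CK^2e^{\Lambda-\tau K/4}\le C$.

(ii) Let $d\ge3$ and $\Lambda\le c_3\log m$, where $c_3=\tau(r-1)/32>0$. Use many cells and $C_2=8/\tau$. Then
\[
m_1a^2e^{3K}\le Cm^{1-r}e^{4K}\le Cm^{1-r+32c_3/\tau}=C .
\]
Also $m\ell^d\le Cm^{1-d/2}$. Hence $KL\le CK^2(n/n_*)e^{-\tau K/4}\le C$.

(iii) Let $d\ge3$ and $\Lambda>c_3\log m$. Then $n/m^r\le e^\Lambda m^{d/2-1}\le e^{C_3\Lambda}$ with $C_3=1+d/(2c_3)$. One cell and $C_2=8C_3/\tau$ give $KL\le C$, as in (i).

In each case the risk is at least $c(m\Lambda)^{-r}$, which is at least $cm^{-2r}$. This proves part (a).

\emph{The fourth term.} Use one cell. Let $K$ be the least even integer with $K\ge\max(2m,1/\alpha)$, and let $k=\max(K/\alpha,k_0)\asymp m$. Take $\delta_j=(\alpha\psi_j-t)S(v_j)$, where the $\psi_j$ are conditionally independent signs with mean $t/\alpha$. For large $k_0$ the functions $S$ and $h_Q$ are linearly independent, by \eqref{e:packet} and \eqref{e:packet2}. So $t$ is a function of $W$, and item 4 of Assumption \ref{a:main} holds provided $\alpha\|S\|_\infty\le M$, which we may assume.

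Now $U_j=\alpha\psi_jS(v_j)$, so $g$ is a polynomial of degree at most $m$ in $\sin\theta$. As $m\le K/2$, \eqref{e:fourier} gives $\chi=0$. The two laws of the data therefore coincide for every $n$. By \eqref{e:close} and \eqref{e:sep}, their regression functions are at least $cm^{-r}$ apart. This proves part (b) and the lower bound $cm^{-2r}$. When $\Lambda>m$ the fourth term dominates the third, so the theorem is proved.

\subsection*{Step 6: The two variants}
Fix $p\ge2$ and use one cell. For subject $i$, let $\E[\xi_Q\mid\theta]=a\omega_Qs(\theta)X_{ip}/\zeta$. The law of $W_i$ is affine in $X_{ip}$, so $\E W_i^\reg=\beta_1+X_{ip}\beta_p$ exactly. The two values of $\beta_p$ differ by $1/\zeta$ times the earlier difference of the $\beta_\omega$, and \eqref{e:KL} still holds. The one-cell arguments thus apply to $\beta_p$ alone, with $\log(e+n/m^r)$ in place of $\Lambda$.

For smooth raw functions, use one cell, take $a=1/2$, and replace $h_\xi$ in \eqref{e:W} by $c_ak^{-r}h_\xi$. Then $W$ and $W^\reg$ both have $H^r$ norm at most $M_0$. Choose $K\asymp\log(e+n)$ so that $ne^{-\tau K/4}\le1$, and choose $k$ as for the third term. The divergence is bounded by \eqref{e:KL} and \eqref{e:chi}. By \eqref{e:sep} the two values of $f_\omega$ are $ck^{-r}/K$ apart, whereas now $\|\beta_\omega-f_\omega\|\le Ck^{-q}$. For $m\ge\log n$, the risk is therefore at least $ck^{-2r}K^{-2}\asymp m^{-r}\log^{-r-2}(e+n)$. \qed

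\section{Proof of upper bound}\label{s:appU}
Write $\Gamma^2=1+k^d/m$. The main work is the following statement about a single subject.

\begin{lemma}\label{l:subject}
The constants $\rho_0$, $b$, $c_0$, $c_1$ and $m_0$ can be chosen so that, for $m\ge m_0$ and $1\le k\le c_1m$, almost surely
\[
\|\E[\widetilde W\mid W]-\Pi_kW^\reg\|\le Ce^{-cm},\qquad\E[\|\widetilde W\|^2\mid W]\le C\Gamma^2e^{Ck^2/m}.
\]
If $k^{\max(d,2)}/m\to0$, then $\E\|\widetilde W-\Pi_kW^\reg\|^2\to0$ uniformly over $\mcM$.
\end{lemma}
We prove it in Steps 1--4, working conditionally on $W$.

\subsection*{Step 1: Complex extension of band-limited functions}
\begin{lemma}\label{l:ext}
There are $\epsilon_0,C>0$ with the following property. Every $h\in\mcV_k$, with real or complex coefficients, extends holomorphically and linearly to the $\epsilon_0$-neighborhood of $\mcU$ in $\mathbb C^D$. For $0<\epsilon<\epsilon_0$, the function $h^*_\epsilon(u)=\sup_{|z-u|\le\epsilon}|h(z)|$ satisfies
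\[
\|h^*_\epsilon\|\le Ce^{Ck\epsilon}\|h\|,\qquad\sup_uh^*_\epsilon(u)\le C\epsilon^{-d/2}e^{Ck\epsilon}\|h\| .
\]
\end{lemma}
\begin{proof}
Following \citet{jerison}, put $H(u,y)=\sum_l\langle h,e_l\rangle\cosh(\sqrt{\lambda_l}\,y)e_l(u)$. This function is harmonic on $\mcU\times\mathbb R$, and $\|H(\cdot,y)\|\le e^{k|y|}\|h\|$.

We use the interior analytic estimate for elliptic equations \citep{morrey}. A solution of a homogeneous linear elliptic equation with analytic coefficients on the unit ball extends holomorphically to a concentric complex ball of radius $c$. There it is bounded by $C$ times its $L^2$ norm on the unit ball. The constants depend only on the ellipticity and the analytic bounds of the coefficients, so they are uniform under rescaling to smaller balls.

Apply this in a finite analytic atlas. Extend $h$ off $\mcU$ by composing it with the nearest point projection, which is analytic near $\mcU$. The local extensions agree by the identity theorem, and
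\[
h^*_\epsilon(u)^2\le C\epsilon^{-d-1}\int_{-C\epsilon}^{C\epsilon}\int_{B(u,C\epsilon)}|H(u',y)|^2\,d\mu(u')\,dy .
\]
Integrating in $u$ gives the first bound. Replacing the ball $B(u,C\epsilon)$ by $\mcU$ gives the second.
\end{proof}

\subsection*{Step 2: Growth of $\Psi$}
Let $\mcG$ be the Hilbert space of complex $\mcV_k$-valued functions of the observations in $I_3$, with squared norm $\E\|\cdot\|^2$. By Cauchy's estimate, $\sup_v|\eta_{F+z}(v)-\eta_F(v)|\le C_4\|z\|_\bbH$ for $F\in\mcW$ and complex $z$ with $\|z\|_\bbH\le\rho/2$. Fix $\rho_0\le\rho/2$ with $C_4\rho_0<\epsilon_0/2$. Then $\Psi$ is a holomorphic $\mcG$-valued function on the complex $\rho_0$-neighborhood of $\mcW$. We claim that
\begin{equation}\label{e:growth}
\|\Psi(F+z)\|_\mcG\le C\Gamma e^{Ck\|z\|_\bbH}\qquad(F\in\mcW,\ \|z\|_\bbH\le\rho_0).
\end{equation}
Take $\epsilon=C_4\|z\|_\bbH+\epsilon_0/(2k)$ in Lemma \ref{l:ext}. Since $J_{F+z}$ is bounded and $J_F$ is bounded below,
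\[
\|\E\Psi(F+z)\|=\sup_{h\in\mcV_k,\ \|h\|=1}\Big|\int W\,(h\circ\eta_{F+z})J_{F+z}\,d\mu\Big|\le CM\sup_h\|h^*_\epsilon\circ\eta_F\|\le Ce^{Ck\|z\|_\bbH}.
\]
Moreover, $\Psi(F+z)$ is an average of $m'$ independent terms. Each has norm at most $C|Y_j|\sup_{h,u}h^*_\epsilon(u)$, and $\E Y_j^2\le C$. Therefore
\begin{equation}\label{e:var3}
\E\|\Psi(F+z)-\E\Psi(F+z)\|^2\le C\,\frac{k^d}m\,e^{Ck\|z\|_\bbH}.
\end{equation}
Combining the last two displays proves \eqref{e:growth}.

\subsection*{Step 3: The pilot and the Taylor polynomial}
There is a constant $V$ with $\E\|Z_j-W\|_\bbH^2\le V$. Fix $b\ge4V(48/\rho_0)^2$. By Chebyshev's inequality, each block mean is within $\rho_0/48$ of $W$ with probability at least $3/4$. Let $\mathcal E$ be the event that more than half of them are. Hoeffding's inequality gives $\Pr(\mathcal E^c)\le Ce^{-c_*m}$, where $c_*$ depends only on $b$. On $\mathcal E$ the pilot exists, $\|\hat F-W\|_\bbH\le\rho_0/16$, and the pilot is valid.

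For a valid pilot, let $\Psi_N$ be the Taylor polynomial of $\Psi$ of degree $N$ at $\hat F$. By \eqref{e:growth}, $\|\Psi\|_\mcG\le C\Gamma e^{Ck}$ on the complex ball of radius $\rho_0/2$ around $\hat F$. The Taylor term of degree $l$ at $\hat F+z$ thus has norm at most $C\Gamma e^{Ck}(2\|z\|_\bbH/\rho_0)^l$. For $\|z\|_\bbH\le\rho_0/8$, summing these bounds gives
\begin{align}
\|\Psi_N(W+z)-\Psi(W+z)\|_\mcG&\le C\Gamma e^{C_5k}2^{-N}&&\text{on }\mathcal E,\label{e:good}\\
\|\Psi_N(W+z)\|_\mcG&\le C\Gamma e^{C_5(k+N)}&&\text{for every valid pilot}.\label{e:bad}
\end{align}
The first line uses $\|W+z-\hat F\|_\bbH\le\rho_0/4$. The second uses $\|W+z-\hat F\|_\bbH\le2M+2\rho_0$.

Choose $c_0$ so small that $N\le m'$, $8C_5c_0\le c_*$ and $e^2\sqrt{VN/m'}\le\rho_0/8$. Then choose $c_1\le c_0$ with $2C_5c_1\le c_0\log2$. As $\Gamma$ is at most polynomial in $m$, the right side of \eqref{e:good} is at most $Ce^{-cm}$. The square of the right side of \eqref{e:bad}, multiplied by $\Pr(\mathcal E^c)$, is also at most $Ce^{-cm}$.

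\subsection*{Step 4: Moments of the U-statistic}
Condition also on the observations in $I_1$, and suppose that the pilot is valid. The right side of \eqref{e:ustat} is symmetric in $(Z_j)_{j\in I_2}$ and affine in each $Z_j$. It equals $\Psi_N(F)$ when all the $Z_j$ equal $F$. By polarization there is only one function with these three properties. We may therefore recenter the expansion at $W$:
\[
\widetilde W=\sum_{l=0}^N\binom{m'}l^{-1}\sum_{A\subset I_2,\ |A|=l}B_l[Z_j-W:j\in A],\qquad B_l=\frac{D^l\Psi_N(W)}{l!}.
\]
The $Z_j-W$ are independent, centered and independent of the observations in $I_3$. Hence the terms for distinct sets $A$ are orthogonal, and the mean over $I_2$ is $\Psi_N(W)$. It follows that
\[
\E\|\widetilde W-\Psi_N(W)\|^2\le\sum_{l=1}^Nt_l,\qquad t_l=(Vl/m')^l\|B_l\|^2 .
\]
Here $\|B_l\|$ is the norm of $B_l$ as a $\mcG$-valued multilinear map, and we used $\binom{m'}l\ge(m'/l)^l$. Cauchy's inequality and the polarization inequality \citep{mujica} give, for every $\epsilon>0$,
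\begin{equation}\label{e:cauchy}
\|B_l\|\le(e/\epsilon)^l\sup_{\|z\|_\bbH\le\epsilon}\|\Psi_N(W+z)\|_\mcG .
\end{equation}
Take $\epsilon=e^2\sqrt{Vl/m'}$, which is at most $\rho_0/8$. Then $t_l$ is at most $e^{-2l}$ times the square of the supremum. On $\mathcal E$, \eqref{e:growth} and \eqref{e:good} yield
\begin{equation}\label{e:tl}
t_l\le C\Gamma^2\exp\{-2l+Ck\sqrt{l/m}\}\le C\Gamma^2e^{-l}e^{Ck^2/m},
\end{equation}
and also $\|\Psi_N(W)\|_\mcG\le C\Gamma$. For a valid pilot outside $\mathcal E$, the same argument with \eqref{e:bad} gives $\E\|\widetilde W\|^2\le C\Gamma^2e^{2C_5(k+N)}$. By Step 3, the event $\mathcal E^c$ therefore contributes at most $Ce^{-cm}$ to the first and second moments of $\widetilde W$. Summing \eqref{e:tl} over $l$ proves the second bound of Lemma \ref{l:subject}.

On $\mathcal E$, the conditional mean of $\widetilde W$ is the mean of $\Psi_N(W)$. By \eqref{e:good}, this is within $Ce^{-cm}$ of $\E\Psi(W)=\Pi_kW^\reg$. Since $\|W^\reg\|\le C$, the first bound follows.

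Finally, let $k^{\max(d,2)}/m\to0$. On $\mathcal E$, \eqref{e:var3} and \eqref{e:good} show that $\|\Psi_N(W)-\Pi_kW^\reg\|_\mcG\to0$. Taking $\epsilon=\rho_0/(8k)$ in \eqref{e:cauchy} gives $t_l\le C(Clk^2/m)^l$, which tends to zero for each fixed $l\ge1$. Also $t_l\le Ce^{-l}$ by \eqref{e:tl}. Hence $\sum_lt_l\to0$ uniformly, and Lemma \ref{l:subject} is proved.

\subsection*{Step 5: The risk}
We have $\E\Pi_kW_i^\reg=\bX_i^\top\Pi_k\bbeta$. The covariates and $\Sigma_X^{-1}$ are bounded, and subjects are independent. So Lemma \ref{l:subject} gives
\[
\|\E\hat\bbeta-\bbeta\|^2\le C(k^{-2r}+e^{-cm}),\qquad\E\|\hat\bbeta-\E\hat\bbeta\|^2\le Cn^{-1}\Gamma^2e^{Ck^2/m}.
\]
Since $k\le c_1m$, we have $e^{-cm}\le Ck^{-2r}$. This proves Theorem \ref{t:upper}.

For Theorem \ref{t:upper2}, bounded $m$ is trivial, because then $\mcR\ge m^{-2r}\ge c$. For larger $m$ the stated $k$ is at least one and satisfies $k^{-2r}\asymp\mcR$. It remains to show that
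\[
k^{2r}\Gamma^2e^{Ck^2/m}\lesssim n .
\]
The first two entries in the definition of $k$ give $k^{2r}\Gamma^2\le2n$, which settles the case $k^2\le m$. Suppose instead that $x=k^2/m>1$. Then $n_*\le k^{2r}\Gamma^2\le2n$ and $x\le c_2^2\Lambda$. If $c_2$ is small enough, it follows that
\[
k^{2r}\Gamma^2e^{Cx}\le2n_*x^{r+d/2}e^{Cx}\lesssim n_*e^\Lambda=en_*+n\lesssim n .
\]
The matching lower bound is Theorem \ref{t:lower}. \qed

\end{document}
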